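\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\Sd}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\tH}{\widetilde H}
\newcommand{\Doc}{D^{\mathrm{oc}}}
\newcommand{\RHom}{R\mathrm{Hom}}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Duality without admissibility]{Duality without admissibility, and a vanishing theorem, for the $p$-adic Jacquet--Langlands functor}
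\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen and Mann proved that Scholze's $p$-adic Jacquet--Langlands functor commutes with derived smooth duality on admissible representations. We prove a duality theorem for all smooth representations and all basic local Shimura varieties, in which the dual takes the Galois action into account. We determine exactly when the Galois action can be ignored, and show that it cannot always be. It follows that the arithmetic mod $p$ cohomology of the Drinfeld tower is a compact object in every dimension. We also show that over an even degree extension of $\Q_2$, Scholze's functor kills a nonzero admissible representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prologue}
Scholze's functor \cite{Sc18} is defined on all smooth mod $p$ representations of $\GL_n(F)$, but the duality theorem of Hansen and Mann \cite{HM} covers only the admissible ones. This excludes the compactly induced representations, which generate the category, and whose images are the cohomology complexes of the Lubin--Tate tower. Our first aim is to remove the hypothesis of admissibility.

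Our second aim is to decide whether the functor can kill a nonzero admissible representation. We show that for $p=2$ it can. The proof passes through a non-admissible representation.

\subsection{Context and duality}
Let $F/\Q_p$ be finite, let $C$ be its completed algebraic closure, and let $n\ge2$. Put $G=\GL_n(F)$, and let $H$ be the unit group of the central division algebra over $F$ of invariant $1/n$. Fix a commutative ring $\Lambda$ killed by a power of $p$. For a locally profinite group $\Delta$, write $D(\Delta)$ for the unbounded derived category of smooth representations on $\Lambda$-modules, and $\Sd_\Delta$ for the derived internal Hom into $\Lambda$.

The infinite level Lubin--Tate space $\M$ is an $H$-equivariant $G$-torsor over $\PP^{n-1}$. Hence $A\in D(G)$ defines a complex of sheaves $\mathcal F_A$, and Scholze's functor is $\J(A)=R\Gamma(\PP^{n-1}_C,\mathcal F_A)$. The main theorem of \cite{HM} is an isomorphism
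\begin{equation}\label{HM}
\J(\Sd_GA)(n-1)[2n-2]\cong\Sd_H(\J A)
\end{equation}
for admissible $A$ and $\Lambda=\F_p$, or $\Lambda=\Z/p^r$ \cite[Theorem 4.2, Remark 4.6]{HM}.

The space $\M$ and its group actions are defined over the unramified extension $K/F$ of degree $n$. So $\J(A)$ is a complex of smooth representations of $\tH=H\times\Gal_K$.

\begin{thm}\label{A}
For every $A\in D(G)$, cup product and trace induce an isomorphism
\[\J(\Sd_GA)(n-1)[2n-2]\xrightarrow{\ \sim\ }\Sd_{\tH}(\J A)\qquad\text{in }D(\tH).\]
\end{thm}

This is a special case of Theorem \ref{main}, which treats every basic local Shimura variety. In that generality there are two functors, defined with and without compact supports, and duality exchanges them.

The next theorem gives the exact range of validity of \eqref{HM}. It shows that the change from $H$ to $\tH$ is forced.

\begin{thm}\label{B}
Let $\Lambda=\F_p$ and $A\in D(G)$. The map $\J(\Sd_GA)(n-1)[2n-2]\to\Sd_H(\J A)$ given by cup product and trace is an isomorphism if and only if $\Gal_K$ acts on $H^i(H',\J A)$ through a finite quotient, for every $i$ and every torsion-free open pro-$p$ subgroup $H'\subset H$. This condition holds if $A$ is admissible. It fails for $A=\ind_{\GL_n(\OO_F)}^G\F_p$, for every $F$ and every $n\ge2$.
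\end{thm}

We outline the proof of Theorem \ref{A}. Hansen and Mann work with Mann's solid almost $\OO^+/p$-modules \cite{Ma}, where duality holds for all objects. They need admissibility to return to $\F_p$-coefficients, because the primitive comparison theorem over $C$ fails for general sheaves. We work over $\F_p$ instead of $C$, and replace a diamond $Z$ by
\[Z^\star=(Z/\mathrm{Frob}^{\Z})\times_{\F_p}S,\]
where $S$ is an auxiliary geometric point. If $Z$ is itself a geometric point, then $Z^\star$ is a base change of an equal characteristic Fargues--Fontaine curve, and its structure sheaf has the cohomology of a point. As a result, primitive comparison holds on $Z^\star$ for \emph{every} overconvergent sheaf. On the other hand, if $P$ is smooth and proper over $K$, then $P^\star\to S$ is proper and cohomologically smooth, by a theorem of Ansch\"utz--Le Bras--Mann \cite{ALM}. Together these facts give a duality for arbitrary equivariant sheaves, which we apply to both period domains.

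The idea of deriving arithmetic dualities from this smoothness theorem is due to \cite{ALM}. For arithmetic dualities with $\Q_p$-coefficients see also \cite{CGN,Li,LNRZ}. Over $C$, Pignon-Ywanne \cite{PY} proves mod $p$ duality for partially proper spaces which satisfy a primitive comparison theorem.

\subsection{Applications to representation theory}
The method also gives a finiteness theorem for the Drinfeld tower, whose members are the quotients $\M/H'$.

\begin{thm}\label{C}
The functor $\J\colon D(G)\to D(\tH)$ has a left adjoint. Let $H'\subset H$ be a compact open subgroup without elements of order $p$, let $K'/K$ be finite, and put $Y=(\M/H')_{K'}$. Then $R\Gamma_c(Y,\Lambda)$ is a compact object of $D(G)$, and for all $A\in D(G)$,
\[\RHom_G(R\Gamma_c(Y,\Lambda),A)\cong R\Gamma(H'\times\Gal_{K'},\J(A)(n))[2n].\]
\end{thm}

For $n=2$, Colmez--Dospinescu--Nizio\l\ \cite{CDN} prove that the duals of the arithmetic cohomology groups of the tower are finitely presented, and they expect an analogue for $n>2$. Theorem \ref{C} is such an analogue for the whole complex. We do not claim that its individual cohomology groups are finitely presented.

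The lower bound on Gelfand--Kirillov dimension in \cite[Theorem 1.6]{HM} has to allow for the possibility that $\J(\pi)=0$. We know of no earlier example of a nonzero admissible representation with this property.

\begin{thm}\label{D}
Let $F$ be an extension of $\Q_2$ of even degree. For every $n\ge2$ there is an infinite-dimensional admissible smooth $\F_2$-representation $\pi$ of $\GL_n(F)$ with $\J^i(\pi)=0$ for all $i$.
\end{thm}

The example comes from a Weil representation in characteristic $2$, of the kind introduced by Shin \cite{Sh}. We obtain it as the Tate cohomology of a Fourier involution, in the spirit of Treumann--Venkatesh \cite{TV}. We do not know whether there are such examples for odd $p$.

\subsection{A word on notation}
All functors are derived, and $\ind$ denotes compact induction. Each group $\Delta$ below has compact open subgroups $\Delta'$ of finite $p$-cohomological dimension, which we call \emph{small}. For small $\Delta'$, the objects $\ind_{\Delta'}^\Delta\Lambda$ are compact generators of $D(\Delta)$. We put $S=\Spa C^\flat$, $t=p^\flat$ and $R=\OO_{C^\flat}/t=\OO_C/p$. In $Z^\star$, no group acts on the factor $S$.

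\section{Geometric preparations}

\subsection{Recollections on sheaves}\label{recoll}
For a small v-stack $Z$, let $\Doc(Z)\subset D_{\text{\'et}}(Z,\Lambda)$ be the full subcategory of overconvergent objects \cite{Sc17}, \cite[\S3.9]{Ma}. It is left complete and satisfies v-hyperdescent. If $T$ is strictly totally disconnected, then $\Doc(T)$ is the derived category of the ring $\mathcal C(\pi_0T,\Lambda)$ of continuous functions.

If $\Delta$ acts on $Z$, descent of constant sheaves gives a symmetric monoidal functor $q^*\colon D(\Delta)\to\Doc([Z/\Delta])$. It preserves colimits. Let $q_*$ be its right adjoint.

\begin{lem}\label{push}
Let $Z$ be a spatial diamond of finite $p$-cohomological dimension. The complex underlying $q_*M$ is $R\Gamma(Z,M)$. The functor $q_*$ preserves colimits and satisfies the projection formula. If $Z$ is a geometric point, $q^*$ is fully faithful.
\end{lem}

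\begin{proof}
For small $\Delta'$, adjunction gives $R\Gamma(\Delta',q_*M)=R\Gamma([Z/\Delta'],M)$. Since $Z$ is qcqs, descent gives a spectral sequence
\[H^i(\Delta',H^j(Z,M))\Rightarrow H^{i+j}([Z/\Delta'],M)\]
with smooth coefficients; compare \cite[\S2]{Sc18}. It has boundedly many columns, so it converges for unbounded $M$ by left completeness. In the colimit over $\Delta'$ only $i=0$ survives, which proves the first claim. The other claims can be checked on underlying complexes, and $R\Gamma(Z,-)$ preserves colimits.
\end{proof}

For a small v-stack $W$ over $S$, let $\mathcal D(W)$ be the category of solid almost $\OO_W^+/t$-modules with a $\varphi$-module structure. We use the following results, in the terminology of \cite{Ma,HM}.
\begin{enumerate}
\item[(a)] The categories $\mathcal D(W)$ carry six functors, with $h_!$ defined for bdcs maps $h$, and $h_!=h_*$ if $h$ is also proper. If $h$ is $p$-cohomologically smooth, then $h^!=h^*\otimes h^!\mathbf 1$, and $h^!\mathbf 1$ is invertible and compatible with base change \cite[3.6.12, 3.8.4, 3.9.13]{Ma}.
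\item[(b)] For $\Lambda=\F_p$, the functor $\rho=-\otimes\OO^+/t\colon\Doc(W)\to\mathcal D(W)$ is symmetric monoidal and fully faithful, commutes with colimits and pullbacks, and is an equivalence on dualizable objects \cite[3.9.23]{Ma}.
\item[(c)] A smooth map of pure dimension $d$ between analytic adic spaces over $\Q_p$ is $p$-cohomologically smooth, with dualizing complex in degree $-2d$ \cite[\S3.10]{Ma}.
\item[(d)] The map $\Spd\Q_p\times S\to S$ is bdcs and $p$-cohomologically smooth, with dualizing complex in degree $-2$. See \cite[Theorem 4.5.1]{ALM} and its proof: the theorem is stated for another sheaf theory, and is deduced from the assertion for $\OO^+/t$-modules. Moreover $(\Spd\Q_p)^\star\to S$ is proper \cite[II.1.21]{FS}.
\end{enumerate}

We also need two elementary compatibilities. First, let $h\colon W\to Y$ be a map from a spatial diamond to a strictly totally disconnected space over $S$, and let $M$ be an overconvergent sheaf. Then $h_*\rho(M)$ is the discrete complex $R\Gamma(W,M\otimes\OO^+/t)$. Indeed, both are computed by the same cosimplicial module on a hypercover of $W$ by strictly totally disconnected spaces. Second, $\rho$ commutes with extension by zero from a partially proper open subspace. Indeed, on a strictly totally disconnected space such a subspace is a union of open and closed subsets.

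\subsection{A comparison theorem for arbitrary sheaves}
The absolute Frobenius is an automorphism of the identity functor of v-stacks. Hence the pullback to $Z\times S$ of a complex $M$ on $Z$ descends canonically to a complex $M^\star$ on $Z^\star$. The functor $M\mapsto M^\star$ is $t$-exact and symmetric monoidal, and commutes with colimits and pullbacks. The functor $Z\mapsto Z^\star$ preserves fibre products and v-covers, and $[Z/\Delta]^\star=[Z^\star/\Delta]$.

Part (i) of the next result is a form of Drinfeld's lemma; compare \cite[\S IV.7]{FS}.

\begin{prop}\label{comp}
Let $\Lambda=\F_p$.
\begin{enumerate}
\item[(i)] For every small v-stack $Z$, the functor $\Doc(Z)\to\Doc(Z^\star)$ is fully faithful.
\item[(ii)] If $Z$ is a spatial diamond and $M$ is an overconvergent sheaf on $Z$, then
\[R\Gamma(Z,M)\otimes R\to R\Gamma(Z^\star,M^\star\otimes\OO^+/t)\]
is an almost isomorphism.
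\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $Z=T$ is strictly totally disconnected, and put $E=\F_p((t))$. Then $T^\star$ is the base change to $C^\flat$ of the Fargues--Fontaine curve $X_{T,E}$. This curve is obtained from an annulus by identifying its two boundary circles. After base change the annulus and the circle are affinoid perfectoid, with rings $B_1$ and $B_2$, say. So $R\Gamma(T^\star,\OO)$ is a complex $\partial\colon B_1\to B_2$, where $\partial$ is a difference of two ring maps, and $R\Gamma(T^\star,\OO^+)$ is almost equal to $B_1^\circ\to B_2^\circ$.

By \cite[II.2.5(ii)]{FS} we have $R\Gamma(X_{T,E},\OO)=\mathcal C(\pi_0T,E)$. The functor $-\widehat\otimes_EC^\flat$ is exact on Banach spaces, so $\partial$ is surjective with kernel $\mathcal C(\pi_0T,C^\flat)$. By the open mapping theorem, $t^NB_2^\circ\subset\partial B_1^\circ$ for some $N$. Since $\partial$ commutes with $p$-th roots, the same holds with $N/p^j$ in place of $N$, for every $j$. Thus $R\Gamma(T^\star,\OO^+)$ is almost equal to $\mathcal C(\pi_0T,\OO_{C^\flat})$. Reducing modulo $t$ gives (ii) for $M=\F_p$. The Artin--Schreier sequence gives $R\Gamma(T^\star,\F_p)=\mathcal C(\pi_0T,\F_p)$.

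Every module over $\mathcal C(\pi_0T,\F_p)$ is flat, hence a filtered colimit of finite free modules. As $T^\star$ is qcqs, we obtain both (ii) and the equality $R\Gamma(T^\star,M^\star)=R\Gamma(T,M)$ for all overconvergent sheaves $M$. The equality extends to complexes bounded below, and then to all complexes by Postnikov limits. Since $\F_p$ generates $\Doc(T)$ under colimits, this proves (i) for $T$.

In general, choose a hypercover $T_\bullet\to Z$ by disjoint unions of strictly totally disconnected spaces. In case (ii), take each $T_j$ quasicompact. Then $T_\bullet^\star\to Z^\star$ is a hypercover, and both claims follow by descent.
\end{proof}

\subsection{Equivariant duality}
Let $K/\Q_p$ be any finite extension. Let $P$ be the analytification of a smooth, projective, geometrically connected $K$-variety of dimension $d$, on which a $p$-adic Lie group $H$ acts continuously by algebraic automorphisms. Put $\omega=\Lambda(d+1)[2d+2]$. Comparison with algebraic \'etale cohomology shows that $q_*\omega$ lies in degrees $\le0$. The geometric trace and the invariant map of $K$ identify its $H^0$ with the trivial representation. This defines $\tr\colon q_*\omega\to\Lambda$.

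\begin{thm}\label{eq}
For all $M\in\Doc([P/H])$ and $B\in D(H)$, the map
\[\RHom(M,q^*B\otimes\omega)\to\RHom_H(q_*M,B),\qquad u\mapsto(\mathrm{id}_B\otimes\tr)\circ q_*u,\]
is an isomorphism.
\end{thm}

\begin{proof}
Until the last step we take $\Lambda=\F_p$.

\emph{Step 1: smoothness.} Consider $P^\star\to(\Spd K)^\star\to S$. \'Etale locally on its target, the first map is a base change of $P\to\Spd K$. By (c) and (d), the composite is proper, bdcs and $p$-cohomologically smooth, with dualizing complex in degree $-2d-2$. These properties descend along $S\to[S/H]$, as in the proof of \cite[Corollary 3.17]{HM}. So they hold for
\[\bar q\colon[P^\star/H]\to[S/H].\]

\emph{Step 2: comparison.} Put $\iota(M)=\rho(M^\star)$, and let $\rho_H$ be the composite $D(H)\to\Doc([S/H])\to\mathcal D([S/H])$. Both functors are symmetric monoidal, and they are fully faithful by (b), Lemma \ref{push} and Proposition \ref{comp}(i). We have $\iota q^*=\bar q^*\rho_H$. Adjunction gives a map
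\begin{equation}\label{mate}
\rho_H(q_*M)\to\bar q_*\iota(M),
\end{equation}
compatible with the projection formulas. We claim that it is an isomorphism.

By Lemma \ref{push} and proper base change, we may pull back to $S$ and assume that $H$ is trivial. Both sides preserve colimits in $M$. The category $\Doc(P)$ is generated under colimits by shifts of sheaves: by \cite[\S\S8.2--8.3]{Hu96} and finiteness of the cohomological dimension, it is the derived category of the \'etale site of the associated Berkovich space. For sheaves, the claim is Proposition \ref{comp}(ii).

\emph{Step 3: the dualizing complex.} By (b) and Step 1, $\bar q^!\mathbf 1=\rho(\mathcal L)[2d+2]$ for a local system $\mathcal L$ of rank one. Through \eqref{mate}, the trace gives a map $\bar q_*\iota(\omega)\to\mathbf 1$, which stays nonzero after pullback to $S$. Its adjoint $\iota(\omega)\to\bar q^!\mathbf 1$ comes from a map $\F_p(d+1)^\star\to\mathcal L$, which is therefore nonzero on $P^\star$. By Proposition \ref{comp}(i), $P^\star$ is connected. Hence this map of rank one local systems is an isomorphism.

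\emph{Step 4: duality.} We now have $\iota(q^*B\otimes\omega)=\bar q^!\rho_HB$. Therefore
\begin{align*}
\RHom(M,q^*B\otimes\omega)&=\RHom(\iota M,\bar q^!\rho_HB)=\RHom(\bar q_*\iota M,\rho_HB)\\
&=\RHom(\rho_Hq_*M,\rho_HB)=\RHom_H(q_*M,B).
\end{align*}
By the construction in Step 3, this is the map in the statement.

\emph{Step 5: coefficients.} Let $\Lambda=\Z/p^r$. Filtering a complex representing $B$ by powers of $p$, we may assume that $B$ comes from $\F_p$-coefficients. By the projection formula, the map is then the one just treated, applied to $M\otimes_\Lambda\F_p$. Finally let $\Lambda$ be any $\Z/p^r$-algebra. Both sides turn colimits in $M$ into limits, so we may assume $M=M_0\otimes_{\Z/p^r}\Lambda$. This reduces us to the previous case.
\end{proof}

\section{Representation-theoretic preparations}

\subsection{Two smooth duals}
Let $H$ be a $p$-adic Lie group, $\tH=H\times\Gal_K$ and $\Lambda=\F_p$. Restriction to $H$ is symmetric monoidal, so for $B\in D(\tH)$ there is a natural map $\nu_B\colon\Sd_{\tH}B\to\Sd_HB$ in $D(H)$.

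\begin{prop}\label{two}
The map $\nu_B$ is an isomorphism if and only if $\Gal_K$ acts on $H^i(H',B)$ through a finite quotient, for all $i$ and all torsion-free open pro-$p$ subgroups $H'\subset H$.
\end{prop}

\begin{proof}
Fix $H'$, and put $m=\dim H$ and $N=R\Gamma(H',B)$. By Lazard and Serre, $H'$ is a Poincar\'e group. Its trace gives isomorphisms
\begin{align*}
\RHom_{H'}(B,\F_p)&=N^\vee[-m],\\
\RHom_{H'\times\Gal_{K'}}(B,\F_p)&=\RHom_{\Gal_{K'}}(N,\F_p)[-m],
\end{align*}
where $N^\vee$ is the linear dual and $K'/K$ is finite. Indeed, it suffices to check these on representations induced from open product subgroups, where they are Poincar\'e duality for open subgroups of $H'$. Taking the colimit over $K'$, we find that $R\Gamma(H',\nu_B)$ is a shift of the map
\begin{equation}\label{gal}
\varinjlim_{K'}\RHom_{\Gal_{K'}}(N,\F_p)\to N^\vee.
\end{equation}
The functors $R\Gamma(H',-)$ are jointly conservative. So it remains to decide when \eqref{gal} is an isomorphism.

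If it is, then the profinite space $H^i(N)^\vee$ is the union of its closed subspaces of invariants under the countably many open subgroups of $\Gal_K$. By Baire's theorem one of these subspaces has finite codimension. Hence a single open subgroup acts trivially.

Conversely, assume that the action on each $H^i(N)$ has finite image. By Tate duality, the source of \eqref{gal} has cohomological amplitude in $[0,2]$ as a functor of $N$. So we may assume that $N$ lies in degree $0$, and then, after enlarging $K$, that $N=\F_p^{\oplus I}$. The $j$-th cohomology of the source is $\varinjlim_{K'}H^j(K',\F_p)^I$. This is $N^\vee$ for $j=0$. It vanishes for $j>0$, because the finite group $H^j(K',\F_p)$ dies in a finite extension of $K'$.
\end{proof}

\subsection{A Weil representation in characteristic two}\label{weil}
This subsection is used only in \S\ref{van}. Let $p=2$ and $[F:\Q_2]=2a$, and let $k$ be the field with $Q=2^{4a}$ elements.

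For $\lambda\in\{a,a\pm\frac12\}$, consider the space of sections of $\OO(\lambda)$ on the Fargues--Fontaine curve for $F$. It is the universal cover of a connected $2$-divisible group, isoclinic of slope $\lambda/2a$ \cite{SW13}, \cite[II.2.5]{FS}. We use the model over $k$ on which the $Q$-Frobenius is multiplication by $2^{2\lambda}$. All quasi-endomorphisms, and in particular the action of $F$, are then defined over $k$. Call these models $\X$ and $\V_\pm$.

Each of $\X$, $\X^2$ and $\V_\pm$ has the form $\W=\mathrm{Spf}\,\mathcal A$ with $\mathcal A=k[[T_1^{1/2^\infty},\dots,T_r^{1/2^\infty}]]$, where $r=a$, $2a$ and $2a\pm1$ respectively. Define the local cohomology module
\[\Sigma(\W)=H^r_{(T_1,\dots,T_r)}(\mathcal A)=\bigoplus_{i\in\Z[1/2]_{<0}^r}k\,T^i.\]
It does not depend on the coordinates. Let $z$ denote pullback along multiplication by $2$. By our choice of models, the Frobenius $T^i\mapsto T^{Qi}$ equals
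\begin{equation}\label{frob}
z^{2a}\ \text{ on }\Sigma(\X^2),\qquad z^{2a\pm1}\ \text{ on }\Sigma(\V_\pm).
\end{equation}

The bundle $\OO(2a)$ is the pullback of $\OO(1)$ from the curve for $\Q_2$, and the sections of the latter form the universal cover of $\mu_{2^\infty}$. So $(x,y)\mapsto\tr_{F/\Q_2}(xy)$ defines a symmetric pairing $\beta\colon\X\times\X\to\widehat{\mathbf G}_m$, with $\beta(bx,y)=\beta(x,by)$ for $b\in F$. It is defined over $k$, since $2^{2a}\cdot2^{2a}=Q$. It comes from a perfect pairing of isocrystals, so by Dieudonn\'e theory it is the Weil pairing of a quasi-isogeny with the Cartier dual.

Call $L\subset\X$ a \emph{lattice} if it is the Tate module of a $2$-divisible group in the isogeny class. The ideals $I_L$ of lattices form a basis of open ideals of $\OO(\X)$. The annihilator $L^\perp$ is again a lattice. If $L\subset L^\perp$, then $L^\perp/L$ is a finite self-dual group scheme.

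Put $\Sigma=\Sigma(\X)$. A point $x\in\X(k')$, for a $k$-algebra $k'$, acts on $\Sigma\otimes k'$ by the translation $t_x$ and by multiplication $m_x$ with $\beta(x,-)$. We have $t_xm_y=\beta(x,y)m_yt_x$. Invariance under these operators is always meant functorially in $k'$. A vector is fixed by $m_x$ for all $x\in L$ exactly when it is killed by $I_{L^\perp}$. For $L\subset L^\perp$, let $\Sigma_L$ be the subspace fixed by $t_x$ and $m_x$ for all $x\in L$.

\begin{lem}\label{fourier}
The spaces $\Sigma_L$ are finite-dimensional and exhaust $\Sigma$. There is an automorphism $\mathsf F$ of $\Sigma$ with $\mathsf Ft_x=m_x\mathsf F$ and $\mathsf Fm_x=t_{-x}\mathsf F$. It satisfies $\mathsf F^2\in k^\times[-1]^*$ and $\mathsf Fz\mathsf F^{-1}\in k^\times z^{-1}$.
\end{lem}

\begin{proof}
By flat descent, the invariants under translation by $L$ form the top local cohomology of the regular local ring $\OO(\X/L)$. These modules exhaust $\Sigma$, so the $\Sigma_L$ do too. Matlis duality shows that $\dim\Sigma_L$ is the order of $L^\perp/L$.

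The operators $t_x$ and $m_x$, for $x\in L^\perp$, make $\Sigma_L$ a weight one representation of the Heisenberg group of $L^\perp/L$. By the Stone--von Neumann theorem for finite group schemes \cite[V.2]{MB}, such a representation of this dimension is unique up to isomorphism and has only scalar endomorphisms. Since $\beta$ is symmetric, the substitution $t_x\mapsto m_x$, $m_x\mapsto t_{-x}$ preserves the commutation relations. This gives $\mathsf F$ on each $\Sigma_L$, uniquely up to a scalar, and we normalize these compatibly as $L$ shrinks.

An automorphism of $\Sigma$ commuting with all $t_x$ and $m_x$ preserves each $\Sigma_L$, so it is a scalar. This applies to $\mathsf F^2[-1]^*$ and to $z\mathsf Fz\mathsf F^{-1}$.
\end{proof}

Put $\Pi=\Sigma(\X^2)=\Sigma\otimes\Sigma$, with $\SL_2(F)$ acting by linear substitutions. This action is smooth, because $\SL_2(\OO_F)$ acts continuously on the power series ring $\OO((\X/L)^2)$ when $L$ is $\OO_F$-stable.

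\begin{prop}\label{theta}
There is a $k$-linear $\SL_2(F)$-equivariant involution $\sigma$ of $\Pi$ with $\sigma z\sigma\in k^\times z^{-1}$, such that
\[\Theta=\ker(1+\sigma)/\mathrm{im}(1+\sigma)\]
is infinite-dimensional and admissible, and $\Theta^{\SL_2(F)}=0$.
\end{prop}

\begin{proof}
The group $\SL_2(F)$ is generated by the substitutions $n_b\colon(x,y)\mapsto(x,y+bx)$ and $w\colon(x,y)\mapsto(y,-x)$. Conjugate the action on $\Sigma\otimes\Sigma$ by $1\otimes\mathsf F$, and let $\sigma$ be the exchange of the two factors in this new model. By Lemma \ref{fourier}, $n_b$ becomes multiplication by $\beta(bx,y)$. Up to scalars, $w$ becomes $(\mathsf F\otimes\mathsf F)\sigma$ and $z$ becomes $z\otimes z^{-1}$. So $\sigma$ commutes with $\SL_2(F)$ and inverts $z$ up to a scalar.

The map $\phi\mapsto\phi\otimes\phi$ is a Frobenius-semilinear bijection $\Sigma\to\Theta$. Thus $\Theta$ is infinite-dimensional. We identify it with $\Sigma$, so that $w$ acts by a multiple of $\mathsf F$.

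Suppose that $\phi$ is killed by an open ideal $I$. In $(\OO(\X)/I)^{\otimes2}$, write the symmetric tensor $\beta(bx,y)$ as $\eta\otimes\eta+(1+\sigma)\xi$. Then $n_b\phi=\eta\phi$, and restriction to the diagonal gives $\eta^2=\beta(bx,x)$. Consequently
\begin{equation}\label{fixed}
n_b\phi=\phi\quad\Longrightarrow\quad(\beta(bx,x)-1)\phi=0.
\end{equation}

Let $J\subset\OO(\X)$ be the closed ideal generated by the functions $\beta(bx,x)-1$ for $b\in\OO_F$. We claim that $J$ is open. If not, $\OO(\X)/J$ has an analytic point \cite[Proposition 3.6]{Hu93}. This gives a nonzero section $x$ of $\OO(a)$, on the curve of an algebraically closed perfectoid field, with $\tr_{F/\Q_2}(bx^2)=0$ for all $b\in\OO_F$. Then $x^2=0$, which is impossible because the curve is integral.

So $J\supset I_{L^\perp}$ for some lattice $L\subset L^\perp$. By \eqref{fixed} and rescaling, a vector fixed by $n_b$ for all $b\in4^j\OO_F$ is fixed by $m_x$ for all $x\in2^jL$. This holds for every $j\in\Z$. If the vector is also fixed by the elements $w^{-1}n_bw$, then applying the same statement to its Fourier transform shows that it is fixed by $t_x$ for $x\in2^jL$. Hence the invariants of any open subgroup lie in some $\Sigma_{2^jL}$, and $\Theta$ is admissible. Letting $j\to-\infty$, we see that an $\SL_2(F)$-invariant vector is fixed by all $t_x$ and $m_x$. It is then zero, since their commutator $\beta$ is nontrivial.
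\end{proof}

\section{Duality and applications}

\subsection{The main result}
Let $(\mathbf G,b,\mu)$ be a local Shimura datum over $F$ with $b$ basic. Put $G=\mathbf G(F)$ and $H=\mathbf G_b(F)$. Choose a decent representative of $b$ over a finite unramified extension $F_s/F$, so that $H\subset\mathbf G(F_s)$. Let $K/F_s$ be a finite extension splitting $\mathbf G$, and put $\tH=H\times\Gal_K$.

The infinite level local Shimura variety $\M$ parametrizes modifications of type $\mu$ between the trivial bundle and $\mathcal E_b$. It is defined over $K$, together with its action of $G\times H$. The two period maps exhibit $\M$ as a $G$-torsor over an open subspace $U\subset P$ and, because $b$ is basic, as an $H$-torsor over an open subspace $V\subset P'$ \cite[Lectures 23--24]{SW20}. Here $P$ and $P'$ are flag varieties of the same dimension $d$, and $U$ and $V$ are partially proper. Thus
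\[X=[\M/G\times H]=[V/G]=[U/H]=[U_C/\tH].\]

We get pullback functors $f^*\colon D(G)\to\Doc(X)$ and $g^*\colon D(\tH)\to\Doc(X)$. Let $g_*$ be the right adjoint of $g^*$. Extension by zero from $U$ or $V$ preserves overconvergence, by partial properness. Define $f_!$ and $g_!$ by extending by zero to $[P'/G]$ and $[P_C/\tH]$ respectively, and then applying the pushforward of Lemma \ref{push}. Both satisfy the projection formula. Their underlying complexes are $R\Gamma_c(V,-)$ and $R\Gamma_c(U_C,-)$. The trace of $P_C$ gives a map $g_!\Lambda\to\Lambda(-d)[-2d]$.

\begin{defn}
Put $\J_!=g_!f^*$ and $\J_*=g_*f^*$. These are functors $D(G)\to D(\tH)$.
\end{defn}

In the Lubin--Tate case $U=P=\PP^{n-1}$, and both functors equal $\J$. In general, evaluation and trace give a pairing
\[\J_*(\Sd_GA)\otimes\J_!A=g_!(g^*g_*f^*\Sd_GA\otimes f^*A)\to g_!\Lambda\to\Lambda(-d)[-2d].\]

\begin{thm}\label{main}
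For every $A\in D(G)$, this pairing induces an isomorphism
\[\J_*(\Sd_GA)(d)[2d]\xrightarrow{\ \sim\ }\Sd_{\tH}(\J_!A).\]
\end{thm}

\begin{proof}
Put $\omega=\Lambda(d+1)[2d+2]$, and let $M\in\Doc(X)$. Theorem \ref{eq} for $P'$ gives
\begin{equation}\label{left}
\RHom(M,f^*B)\xrightarrow{\ \sim\ }\RHom_G(f_!(M\otimes\omega),B)\qquad(B\in D(G)).
\end{equation}
This isomorphism is given by the trace, so it is compatible with tensoring by objects of $D(G)$. We claim that evaluation induces an isomorphism
\begin{equation}\label{alpha}
\RHom(M,f^*\Sd_GA)\xrightarrow{\ \sim\ }\RHom(M\otimes f^*A,\Lambda).
\end{equation}
Indeed, by \eqref{left} and the projection formula, this map is identified with
\[\RHom_G(f_!(M\otimes\omega),\Sd_GA)\to\RHom_G(f_!(M\otimes\omega)\otimes A,\Lambda),\]
which is an isomorphism by the definition of $\Sd_G$.

Next we claim that the trace induces an isomorphism
\begin{equation}\label{beta}
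\RHom(M,\Lambda(d)[2d])\xrightarrow{\ \sim\ }\RHom_{\tH}(g_!M,\Lambda).
\end{equation}
By Lemma \ref{push}, $D(\tH)$ embeds fully faithfully in $\Doc([\Spd C/\tH])=\Doc([\Spd K/H])$. So Theorem \ref{eq} for a point gives
\[\RHom_{\tH}(g_!M,\Lambda)\xrightarrow{\ \sim\ }\RHom_H\big(R\Gamma(\Gal_K,g_!M(1))[2],\Lambda\big).\]
The composite of \eqref{beta} with this map is the isomorphism of Theorem \ref{eq} for $P$, applied to the extension by zero of $M(1)[2]$. This proves the claim.

Finally, for $B\in D(\tH)$, we combine \eqref{alpha}, \eqref{beta} and the projection formula:
\begin{align*}
\RHom_{\tH}(B,\J_*(\Sd_GA)(d)[2d])&=\RHom(g^*B,f^*\Sd_GA(d)[2d])\\
&=\RHom(g^*B\otimes f^*A,\Lambda(d)[2d])\\
&=\RHom_{\tH}(B\otimes\J_!A,\Lambda)\\
&=\RHom_{\tH}(B,\Sd_{\tH}\J_!A).
\end{align*}
The composite is induced by the pairing. The Yoneda lemma finishes the proof.
\end{proof}

This proves Theorem \ref{A}. From now on we are in the Lubin--Tate case.

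\subsection{The role of the Galois group}
\begin{proof}[Proof of Theorem \ref{B}]
The criterion follows from Theorem \ref{A} and Proposition \ref{two}. If $A$ is admissible, the groups $H^i(H',\J A)$ are finite by Scholze's finiteness theorem \cite{Sc18}, so the criterion holds.

Let $A=\ind_{\GL_n(\OO_F)}^G\F_p$. The space $\M/\GL_n(\OO_F)$ is a disjoint union of open unit polydiscs $\mathbf D^{n-1}$ over $K$, and $\J A$ is its compactly supported cohomology over $C$. Suppose that the criterion holds, and fix $H'$. As $\J A$ is bounded, some open subgroup $\Gal_{K'}$ acts trivially on all the groups $H^i(H',\J A)$. Enlarge $K'$ so that it contains $\mu_p$ and an element $c$ with $|p|<|c|<1$.

Let $\Delta$ be an $\ell$-Sylow subgroup of $\Gal_{K'}$, for a prime $\ell\ne p$. Averaging over $\Delta$ gives a decomposition $\J A=(\J A)^\Delta\oplus B$, and $R\Gamma(H',B)=0$. Since $H'$ is pro-$p$ and $B$ is bounded, $B=0$. So $\Delta$ acts trivially on $H^*_c(\mathbf D_C^{n-1},\F_p)$.

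Berkovich's trace along a projection $\mathbf D^{n-1}\to\mathbf D^1$ is surjective, and cohomology in the top degree is right exact \cite[7.2.1, 5.3.8]{Be}. Hence $H^{2n-2}_c(\mathbf D^{n-1}_C,\F_p(n-1))$ surjects onto $H^2_c(\mathbf D^1_C,\mu_p)$. The latter contains $H^1(\PP^1_C\setminus\mathbf D^1_C,\mu_p)$, because $H^1(\PP^1_C,\mu_p)=0$. So $\Delta$ fixes the Kummer class of $1+\zeta c/T$ for every root of unity $\zeta$ of order prime to $p$.

These classes are pairwise distinct. Otherwise a function $1+(\zeta-\zeta')c/T+\cdots$ with $\zeta\ne\zeta'$ would have a $p$-th root $1+c_1/T+\cdots$ on the disc $|T|\ge1$. Then $|c_1|\le1$ and $|c|=|pc_1|\le|p|$, which is false. It follows that $\Delta$ fixes every $\zeta$. But $\Delta$ surjects onto the Galois group of the unramified $\Z_\ell$-extension of $K'$, a contradiction.
\end{proof}

\subsection{The Drinfeld tower}
\begin{proof}[Proof of Theorem \ref{C}]
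By \eqref{left}, the functor $B\mapsto f_!(g^*B(n))[2n]$ is left adjoint to $\J=g_*f^*$. Take $B=(\ind_{H'\times\Gal_{K'}}^{\tH}\Lambda)(-n)[-2n]$. The sheaf $g^*\ind_{H'\times\Gal_{K'}}^{\tH}\Lambda$ is the extension by zero of $\Lambda$ along the \'etale map $[Y/G]\to X$. So the left adjoint sends $B$ to $R\Gamma_c(Y,\Lambda)$, and the adjunction is the stated formula. The right side of that formula preserves colimits in $A$, by Lemma \ref{push} and because $H'\times\Gal_{K'}$ is small. Hence $R\Gamma_c(Y,\Lambda)$ is compact.
\end{proof}

\section{A vanishing theorem}\label{van}

We keep the notation of \S\ref{weil} and take $n=2$. All spaces are now over $S=\Spd C$, and we fix an embedding $k\subset\OO_{C^\flat}$. Modules over $R$ are regarded as almost modules. The plan is to compute the cohomology of $\mathcal F_\Pi\otimes\OO^+/t$ geometrically, and to show that $\sigma$ acts freely on it.

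\begin{lem}\label{ball}
Let $\W=\mathrm{Spf}\,\mathcal A$ be as in \S\ref{weil}, let $Y$ be strictly totally disconnected over $S$, and let $h\colon\W\times_kY\to Y$ be the projection. Then
\[h_!\mathbf 1\cong\Sigma(\W)\otimes_k\OO^+(Y)/t\,[-r].\]
This is compatible with base change in $Y$, with continuous $k$-automorphisms of $\mathcal A$, and with the Frobenius, which acts on both factors.
\end{lem}

\begin{proof}
The space $\W_Y=\W\times_kY$ is a perfectoid open polydisc. By the compatibilities at the end of \S\ref{recoll}, $h_!\mathbf 1$ is the ordinary compactly supported cohomology of $\OO^+/t$. This is the colimit, as $\epsilon\to0$, of the cohomology with supports in $Z_\epsilon=\{|T_j|<|t|^\epsilon\text{ for all }j\}$.

To compute the latter, restrict to a slightly larger closed polydisc, and cover the complement of $Z_\epsilon$ by the affinoid perfectoids $\{|T_j|\ge|t|^\epsilon\}$. The \v Cech complex is a completed tensor product of one-variable complexes. It shows that the cohomology of $\OO^+$ with supports in $Z_\epsilon$ lies almost in degree $r$, where it is
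\[\widehat{\bigoplus}_{i\in\Z[1/2]^r_{<0}}\OO^+(Y)\,t^{\epsilon|i|}\,T^i,\qquad|i|=-\textstyle\sum_ji_j.\]
Reducing modulo $t$ and letting $\epsilon\to0$ gives the isomorphism.

It remains to see that it is intrinsic. The map of locally ringed spaces $\W_Y\to\mathrm{Spec}\,\mathcal A$ induces
\[\Sigma(\W)\to H^r_{\{0\}}(\W_Y,\OO)\to H^r_c(\W_Y,\OO).\]
This map is independent of coordinates and sends $T^i$ to $T^i$. By the formula above, $H^r_c(\W_Y,\OO^+)$ almost injects into $H^r_c(\W_Y,\OO)$, the classes $T^i$ are almost integral, and their reductions give our isomorphism.
\end{proof}

Let $\infty$ be the point of the Fargues--Fontaine curve given by $C$, and put $\mathcal E=\OO(1/2)$. A point $x\in\PP^1$ is a line in the fibre $\mathcal E_\infty$. It defines the subsheaf $\mathcal E_x\subset\mathcal E$ of sections whose value at $\infty$ lies in that line, and $\M_C$ parametrizes isomorphisms $\OO^2\cong\mathcal E_x$. Fixing the determinant of the isomorphism gives an $\SL_2(F)$-torsor $\M^0\to\PP^1_C$. We use $\M^0$ to attach sheaves to representations of $\SL_2(F)$. What follows holds for every choice of determinant.

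\begin{prop}\label{free}
The complex $R\Gamma(\PP^1_C,\mathcal F_\Pi\otimes_k\OO^+/t)$ is concentrated in degree $1$. On its cohomology $N$ we have $\ker(1+\sigma)=\mathrm{im}(1+\sigma)$.
\end{prop}

\begin{proof}
Let $\mathcal V=(\M^0\times\X^2)/\SL_2(F)$. This is the space of pairs $(x,v)$ with $v$ a section of $\mathcal E_x(a)$. By Lemma \ref{ball}, the $!$-pushforward of $\mathbf 1$ along $\mathcal V\to\PP^1$ is $\mathcal F_\Pi\otimes_k\OO^+/t\,[-2a]$. Indeed, both lie in a single degree and agree on $\M^0$, and their descent data can be compared at geometric points, where the lemma applies.

On the other hand, $\V_+$ is the space of sections of $\mathcal E(a)$. Evaluation at $\infty$ gives a map $\V_+\to\mathbf A^2$, whose fibre over the origin is $F$-linearly isomorphic to $\V_-$. The space $\mathcal V$ is the pullback to $\V_+$ of the blow-up $e\colon\mathrm{Bl}_0\mathbf A^2\to\mathbf A^2$.

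Let $i$ be the inclusion of the origin. The blow-up formula gives $e_*\F_2=\F_2\oplus i_*\F_2[-2]$. This splitting is unique by purity, so it is compatible with multiplication by $2$. The natural map $\rho(e_*\F_2)\to e_*\mathbf 1$ is an isomorphism away from the origin. It is also one at the origin, by proper base change and primitive comparison for $\PP^1$. So it is an isomorphism. Base change and Lemma \ref{ball} now give
\[R\Gamma_c(\mathcal V,\OO^+/t)=N_+[-2a-1]\oplus N_-[-2a-1],\qquad N_\pm=\Sigma(\V_\pm)\otimes_kR.\]
This proves the first claim, with $N=N_+\oplus N_-$. The decomposition is compatible with $z$ and with the Frobenius of $\mathcal V$.

Let $\Phi$ be the endomorphism of $N$ induced by the $Q$-th power map of $\OO^+/t$ and the identity of $\mathcal F_\Pi$. It commutes with $\sigma$. Let $\Phi_R$ be the $Q$-th power map of $R$. By \eqref{frob}, the $Q$-Frobenius on the cohomology of $\mathcal V$ equals $z^{2a}\Phi$, and it acts on $N_\pm$ as $z^{2a\pm1}\otimes\Phi_R$. Hence
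\[\Phi=z^{\pm1}\otimes\Phi_R\quad\text{on }N_\pm.\]

We claim that the diagonal entries $\sigma_\pm\colon N_\pm\to N_\pm$ of $\sigma$ vanish. They commute with $\Phi$ and satisfy $\sigma_\pm z=cz^{-1}\sigma_\pm$ for some $c\in k^\times$. Let $v\in\Sigma(\V_\pm)$, and consider the almost element $u=\sigma_\pm(v\otimes1)$. Since $\Phi(v\otimes1)=z^{\pm1}v\otimes1$, we get
\[u=c'\,(z^{\pm2}\otimes\Phi_R)\,u,\qquad c'\in k^\times.\]
Write $u=\sum_iT^i\otimes u_i$. Iterate the last identity $2a\pm1$ times and use \eqref{frob}. The result is
\[u_i=c''\,(u_{Q^{\mp2}i})^{Q^{2a\pm1}},\qquad c''\in k^\times.\]
Normalize the valuation so that $t$ has valuation $1$. If some $u_i$ is nonzero, of valuation $\gamma<1$, then the infinitely many coefficients $u_{Q^{\mp2j}i}$, for $j\ge0$, all have valuation at most $\gamma$. But for $0<\epsilon<1-\gamma$, the element $t^\epsilon u$ has only finitely many nonzero coefficients. This contradiction proves the claim.

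So the involution $\sigma$ exchanges $N_+$ and $N_-$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $Z\subset F^\times$ be a torsion-free open subgroup of finite index. Extend $\Theta$ trivially to $\SL_2(F)\times Z$, which is an open normal subgroup of finite index in $\GL_2(F)$. Let $\pi$ be the induced representation of $\GL_2(F)$, regarded over $\F_2$. By Proposition \ref{theta} it is infinite-dimensional and admissible, and $\pi^{\SL_2(F)}=0$. On $\PP^1_C$, the sheaf $\mathcal F_\pi$ is a finite direct sum of sheaves $\mathcal F_\Theta$, formed for various choices of $\M^0$. So it suffices to show that $H^i:=H^i(\PP^1_C,\mathcal F_\Theta)$ vanishes for all $i$.

We have $H^i=0$ for $i>2$ for reasons of dimension. We have $H^0=0$ because $\J^0(\pi)=\pi^{\SL_2(F)}$ \cite[Proposition 4.7]{Sc18}. The primitive comparison theorem for the admissible representation $\pi$ \cite[Theorem 4.2(ii)]{HM} passes to direct summands, and gives
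\[H^i(\PP^1_C,\mathcal F_\Theta\otimes_k\OO^+/t)=H^i\otimes_kR.\]

Now consider the periodic complex
\[\cdots\to\Pi\xrightarrow{1+\sigma}\Pi\xrightarrow{1+\sigma}\Pi\to\cdots,\]
whose cohomology is $\Theta$ in every degree. Form the associated complex of sheaves, tensor it with $\OO^+/t$ over $k$, and take hypercohomology on $\PP^1_C$. Both spectral sequences converge, since the cohomological dimension is finite. The first, together with Proposition \ref{free}, shows that the hypercohomology vanishes. The second has $E_2^{i,j}=H^i\otimes_kR$, which can be nonzero only for $i=1,2$, so it degenerates. Hence $H^1=H^2=0$, and $\J(\pi)=0$.

For $n>2$, write $\J_n$ for the functor attached to $\GL_n(F)$, and let $\pi_n$ be the parabolic induction of $\mathbf 1\boxtimes\pi$ from the Levi subgroup $\GL_{n-2}(F)\times\GL_2(F)$. It is admissible and infinite-dimensional. The partial K\"unneth formula \cite[Theorem 5.2]{HM} expresses $\J_n(\pi_n)$ as the cohomology of a diamond $W_{n,2}$ with coefficients in a pullback of $\J_2(\pi)$. So $\J_n(\pi_n)=0$.
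\end{proof}

\begin{thebibliography}{LNRZ}
\bibitem[ALM]{ALM} J. Ansch\"utz, A.-C. Le Bras, L. Mann, \emph{A 6-functor formalism for solid quasi-coherent sheaves on the Fargues--Fontaine curve}, arXiv:2412.20968.
\bibitem[Be]{Be} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).
\bibitem[CDN]{CDN} P. Colmez, G. Dospinescu, W. Nizio\l, \emph{Factorisation de la cohomologie \'etale $p$-adique de la tour de Drinfeld}, arXiv:2204.11214.
\bibitem[CGN]{CGN} P. Colmez, S. Gilles, W. Nizio\l, \emph{Arithmetic duality for $p$-adic pro-\'etale cohomology of analytic curves}, arXiv:2308.07712.
\bibitem[FS]{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[HM]{HM} D. Hansen, L. Mann, \emph{$p$-adic sheaves on classifying stacks, and the $p$-adic Jacquet--Langlands correspondence}, arXiv:2207.04073.
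\bibitem[Hu93]{Hu93} R. Huber, \emph{Continuous valuations}, Math. Z. 212 (1993).
\bibitem[Hu96]{Hu96} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem[Li]{Li} Z. Li, \emph{Duality for arithmetic $p$-adic pro-\'etale cohomology of analytic spaces}, arXiv:2412.11786.
\bibitem[LNRZ]{LNRZ} S. Li, W. Nizio\l, E. Reinecke, B. Zavyalov, \emph{Poincar\'e duality for pro-\'etale $\Q_p$-local systems}, arXiv:2609.12110.
\bibitem[Ma]{Ma} L. Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.
\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).
\bibitem[PY]{PY} G. Pignon-Ywanne, \emph{Mod $p$ Poincar\'e duality for $p$-adic period domains}, arXiv:2512.25029.
\bibitem[Sc17]{Sc17} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem[Sc18]{Sc18} P. Scholze, \emph{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
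\bibitem[SW13]{SW13} P. Scholze, J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).
\bibitem[SW20]{SW20} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, 2020.
\bibitem[Sh]{Sh} S. W. Shin, \emph{Abelian varieties and Weil representations}, Algebra Number Theory 6 (2012).
\bibitem[TV]{TV} D. Treumann, A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016).
\end{thebibliography}

\end{document}
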